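\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{times,amsmath,amsthm,amssymb,enumitem,xspace,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\shortpath}{\textsc{shortpath-dag}\xspace}
\newcommand{\stconn}{\textsc{stconn-dag}\xspace}
\newcommand{\acyc}{\textsc{acyc}\xspace}
\newcommand{\topo}{\textsc{topo-sort}\xspace}
\newcommand{\fas}{\textsc{fas}\xspace}
\newcommand{\fassiz}{\textsc{fas-size}\xspace}
\newcommand{\sci}{\textsc{sci}\xspace}
\newcommand{\pparagraph}[1]{\medskip\noindent{\bfseries #1.}~}

\title{A Short Proof of the Random Order Lower Bound\\ for Directed Graph Streams}
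\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chakrabarti, Ghosh, McGregor, and Vorotnikova proved that, for constant $p$, detecting a short path between two given vertices of a DAG in $p$ passes over a \emph{randomly ordered} edge stream, with error $1/p^{\Omega(p)}$, takes $\Omega(n^{1+1/(2p+2)}/\log^{3/2}n)$ space. Lower bounds for acyclicity, topological sorting, and feedback arc set follow. Their proof rests on the information complexity machinery of Guruswami and Onak. We give a short, self-contained proof that plants a path in a random graph and applies a hybrid argument. It needs only basic entropy inequalities and the rectangle property of protocols. It also yields the stronger bound $\Omega(n^{1+1/(2p-1)}/p^6)$, for every $p$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A streaming algorithm with near-linear memory can advance a breadth-first search by one level per pass. Searching from both ends, it can therefore detect a $v_s$-to-$v_t$ path of length $2p$ in $p$ passes. The main lower bound of Chakrabarti, Ghosh, McGregor, and Vorotnikova~\cite[Theorem~2.7]{CGMV} says that slightly longer paths require superlinear memory, even when the edges arrive in random order. All of their random-order lower bounds for vertex ordering problems derive from this theorem. In this paper we prove it from first principles.

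\pparagraph{Previous Work}
For adversarial order, the theorem is due to Guruswami and Onak~\cite{GO}, who built on work of Feigenbaum et al.~\cite{FKMSZ}. Their proof has four stages. It adapts the pointer chasing bound of Nisan and Wigderson~\cite{NW} to testing whether two chases meet, with inverse-linear error. It converts this into an information cost bound by message compression. It proves a direct sum theorem for the OR of many such tests. Finally, it scrambles and overlays the tests to obtain \emph{set chasing intersection} (\sci), which requires control of preimage sizes throughout. Chakrabarti et al.~\cite{CGMV} use all four stages and add a reduction to a version of \sci whose input is allocated to the players at random, in the framework of~\cite{CCM}. We know of no other proof of the random-order theorem.

Pointer chasing itself now has sharper or simpler analyses, due to Yehudayoff~\cite{Yeh}, Mao, Yang, and Zhang~\cite{MYZ}, and Viola~\cite{Vio}. These concern a single chase and give bounds that are at most linear. For adversarial order, Assadi and Raz~\cite{AR} and Chen et al.~\cite{CKPSSY} obtained near-quadratic bounds for reachability in two passes and $o(\sqrt{\log n})$ passes, respectively, using highly structured graphs. Assadi, Hoppenworth, and Sundaresan~\cite{AHS} proved multipass bounds for approximating distances, also under adversarial order.

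\subsection{Results}

Throughout the paper, the permitted error probability for $p$ passes is
\[
  \eps_p := \tfrac14\,(p+1)^{-(2p+1)} .
\]
This exceeds the error $(2p+2)^{-(2p+4)}$ permitted in~\cite{CGMV}, so our hypothesis is weaker. Some restriction of this kind is needed for the short path problem, where near-linear space achieves error $2/p!$~\cite[Proposition~2.9]{CGMV}.

\begin{table}[!hbt]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l c c c}
\toprule
{\bf Problem} & {\bf Error} & {\bf Space Bound} & {\bf Notes}\\
\midrule
\shortpath & $\eps_p$ & $\Omega(n^{1+1/(2p-1)})$ & Theorem~\ref{thm:main}\\
\stconn, \acyc, \fassiz & $\eps_p$ & $\Omega(n^{1+1/(2p-1)})$ & Corollary~\ref{cor:decision}\\
undirected distance, perfect matching & $\eps_p$ & $\Omega(n^{1+1/(2p-1)})$ & Corollary~\ref{cor:decision}\\
\topo, \fas & $\eps_{p+1}$ & $\Omega(n^{1+1/(2p+1)})$ & Corollary~\ref{cor:order}\\
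\bottomrule
\end{tabular}
\caption{Lower bounds for a constant number $p$ of passes over a randomly ordered stream. The bound for \shortpath in~\cite{CGMV} is $\Omega(n^{1+1/(2p+2)}/\log^{3/2}n)$.}
\label{table:results}
\end{table}

\pparagraph{Streaming Lower Bounds}
We plant a random $v_s$-to-$v_t$ path in a sparse random layered graph and show that a small-space algorithm cannot tell whether the middle edge of the path was left out. Section~\ref{sec:lemmas} provides the two ingredients. First, a short transcript barely changes when one \emph{uniformly random} edge is planted. This does not apply directly, because the neighboring path edges determine the middle edge. Second, when there are too few rounds to follow the path, it suffices to plant edges whose neighbors on the path are \emph{absent}. Such edges are uniformly random. Section~\ref{sec:main} combines the two to give the bounds in Table~\ref{table:results}. These two lemmas replace all four stages described above.

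\pparagraph{Set Chasing Intersection}
The streaming proof does not pass through \sci. For completeness, Section~\ref{sec:sci} uses the same two lemmas to recover the robust communication bound for \sci as well.

\pparagraph{Borrowed Ideas}
Sparse random layered instances come from~\cite{FKMSZ,GO}. Letting one edge between two hidden vertices decide the answer appears in~\cite{AR}. From~\cite{CGMV} we take the idea of making misplaced edges public and paying a factor $p^{O(p)}$ in the error for the path to arrive in the worst order. Lemma~\ref{lem:one} is the usual information-theoretic argument for the \textsc{index} problem. Lemma~\ref{lem:skip} is the step that shortens the proof. It combines the one-step-per-round induction of~\cite{NW} with a cut-and-paste inequality in the spirit of Bar-Yossef et al.~\cite{BJKS}.

\subsection{Models and Preliminaries}

\pparagraph{Problems on Digraph Streams}
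The input is a simple graph on $n$ known vertices. Its edges are put in a uniformly random order, and the algorithm reads this same sequence $p$ times. The error bound must hold for every valid input graph, with probability taken over the order and the algorithm's coins. We use the problem names of~\cite{CGMV}.
\begin{description}[font=\normalfont,topsep=2pt,itemsep=0pt,labelindent=\parindent]
  \item[\shortpath:] Given a DAG in which $v_t$ is either within distance $2p+2$ of $v_s$ or unreachable from it, decide which holds.
  \item[\stconn:] Given a DAG, decide whether $v_t$ is reachable from $v_s$.
  \item[\acyc:] Decide whether the graph has a directed cycle.
  \item[\topo:] Given a DAG, order its vertices so that no edge points backward.
  \item[\fassiz:] Approximate, within any given factor, the least number of backward edges in a vertex ordering.
  \item[\fas:] Find an ordering whose number of backward edges is within any given factor of this minimum.
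\end{description}

\pparagraph{Distances and Information}
Write $[j]=\{1,\ldots,j\}$, with $[0]=\varnothing$, and $x_+=\max\{x,0\}$. The total variation distance between two distributions is $\Delta(\mu,\nu)=\sum_\omega(\mu(\omega)-\nu(\omega))_+$. It is a metric, and we apply it to random variables through their distributions. Information is measured in bits.

\begin{fact}[See, e.g., \cite{CT}]\label{fact:info}
For finitely valued random variables:
\begin{enumerate}[label=(\roman*),topsep=2pt,itemsep=0pt]
  \item $I(X;Y)=\sum_x\Pr[X=x]\cdot\KL\big((Y\mid X=x)\,\|\,Y\big)$;
  \item $\KL(\mu\,\|\,\nu)\ge\Delta(\mu,\nu)^2$, a weak form of Pinsker's inequality;
  \item if $X_1,\ldots,X_N$ are independent, then $\sum_i I(X_i;Y)\le I(X_1,\ldots,X_N;Y)\le H(Y)$.
\end{enumerate}
\end{fact}

\pparagraph{Protocols}
In a deterministic protocol, each message is broadcast and is a function of the speaker's input and the earlier messages. Hence the inputs that produce a given initial sequence of messages form a product set, with one factor per player. This is the \emph{rectangle property}.

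\section{Two Lemmas on Planted Inputs}\label{sec:lemmas}

The first lemma says that a short summary of independent variables is insensitive to overwriting a typical one of them. Let $X^{i\gets y}$ denote $X$ with its $i$th coordinate replaced by $y$.

\begin{lemma}\label{lem:one}
Let $X=(X_1,\ldots,X_N)$ have independent, finitely valued coordinates, and let $f$ take at most $2^C$ values. Then
\[
  \sum_{i,y}\Pr[X_i=y]\cdot\Delta\big(f(X),f(X^{i\gets y})\big)^2\le C .
\]
\end{lemma}
\begin{proof}
By independence, $X^{i\gets y}$ is distributed as $X$ conditioned on $X_i=y$. By Fact~\ref{fact:info}, the sum is therefore at most $\sum_i I(X_i;f(X))\le H(f(X))\le C$.
\end{proof}

For the second lemma, consider a deterministic protocol with $k$ players and $k-1$ rounds. In every round the players speak in the order $k,k-1,\ldots,1$. Their inputs are independent, and each player has two possible input distributions, called \emph{plain} and \emph{planted}. For $J\subseteq[k]$, let $\Pi_J$ be the transcript when exactly the players in $J$ have planted inputs.

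\begin{lemma}[Skipping Lemma]\label{lem:skip}
$\displaystyle \Delta\big(\Pi_{[k-1]},\Pi_{[k]}\big)\le\sum_{j=1}^{k-1}\Delta\big(\Pi_{[j-1]},\Pi_{[j-1]\cup\{j+1\}}\big)$.
\end{lemma}

The point is that the $j$th term skips player $j$, whose input is plain on both sides.

\begin{proof}
For $j<k$, let \emph{time $j$} be the moment just before player $j$ speaks in round $j$. Let time $k$ be the end of the protocol. Write $\Delta_j$ for the distance between transcripts truncated at time $j$, and put
\[
  x_j=\Delta_j\big(\Pi_{[j-1]},\Pi_{[j]}\big).
\]
We must bound $x_k$. We have $x_1=0$, since player $1$ has not spoken by time $1$.

Fix $j<k$. Player $j+1$ is silent between times $j$ and $j+1$. By the rectangle property, given the transcript at time $j$, the other players' inputs have the same joint distribution whether the input of player $j+1$ is plain or planted. So do the messages sent between the two times. Therefore
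\begin{equation}\label{eq:silent}
  x_{j+1}=\Delta_j\big(\Pi_{[j]},\Pi_{[j+1]}\big).
\end{equation}

Now let $\pi$ be a transcript truncated at time $j$. Let $a$ and $a'$ be the probabilities that the plain and planted inputs of player $j$ are consistent with $\pi$. Define $b$ and $b'$ likewise for player $j+1$. By the rectangle property, the probabilities of $\pi$ under
\[
  \Pi_{[j-1]},\quad \Pi_{[j]},\quad \Pi_{[j+1]},\quad \Pi_{[j-1]\cup\{j+1\}}
  \qquad\text{are}\qquad
  abc,\quad a'bc,\quad a'b'c,\quad ab'c,
\]
respectively, where $c$ accounts for the remaining players. Since $a'\le(a'-a)_++a$ and $(b-b')_+\le b$,
\[
  (a'bc-a'b'c)_+\le(a'bc-abc)_++(abc-ab'c)_+ .
\]
Summing over $\pi$ and using \eqref{eq:silent} gives $x_{j+1}\le x_j+\Delta_j(\Pi_{[j-1]},\Pi_{[j-1]\cup\{j+1\}})$. Truncation cannot increase distance, so summing over $j$ finishes the proof.
\end{proof}

\section{Random Order Lower Bounds}\label{sec:main}

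\subsection{Short Paths}

\begin{theorem}\label{thm:main}
Let $p\ge1$ and $n\ge2p+2$. Every $p$-pass algorithm for \shortpath on randomly ordered streams with error at most $\eps_p$ uses $\Omega(n^{1+1/(2p-1)}/p^6)$ bits of space. The implied constant is absolute.
\end{theorem}

\begin{proof}
Let $\cA$ be such an algorithm, using $S$ bits. Set
\[
  k=p+1,\qquad m=\Big\lfloor\frac{n-2}{2p}\Big\rfloor\ge\frac{n}{6p},\qquad \rho=\frac{m^{1/(2p-1)}}{10\,m}.
\]

\pparagraph{The graph}
Take layers $V_0=\{v_s\},V_1,\ldots,V_{2p},V_{2p+1}=\{v_t\}$, where each inner layer has $m$ vertices. Any leftover vertices are isolated. The possible edges are those in the sets $U_i=V_{i-1}\times V_i$, so every $v_s$-to-$v_t$ path has length $2p+1$ and every graph below is a valid input. An edge of $U_i$ has \emph{depth} $\min\{i,2k-i\}$. Thus depths run from $1$ at the two ends to $k$ in the middle.

Let $B$ contain each edge of $U_2\cup\cdots\cup U_{2p}$ independently with probability $\rho$. Independently, pick each $v_i\in V_i$ uniformly, and let $P$ be the path with edges $e_i=(v_{i-1},v_i)$. For $J\subseteq[k]$, let $P_J$ consist of the edges of $P$ with depth in $J$. Then $P_{[k]}$ is the whole path, and $P_{[k-1]}$ lacks only the middle edge $e_k$.

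Suppose that $B\cup P_{[k-1]}$ has a $v_s$-to-$v_t$ path. It starts with $e_1$ and ends with $e_{2p+1}$. Around its middle edge, take the maximal run of edges outside $P_{[k-1]}$. This run is a path in $B$ from some $v_a$ to some $v_b$, where $1\le a\le p<b\le2p$. For each length $\ell=b-a\le2p-1$ there are at most $\ell$ such pairs $(a,b)$, and each pair is joined in $B$ with probability at most $m^{\ell-1}\rho^\ell\le10^{-\ell}$. Hence
\begin{equation}\label{eq:nopath}
  \Pr\big[B\cup P_{[k-1]}\text{ has a $v_s$-to-$v_t$ path}\big]\le\sum_{\ell\ge1}\ell\,10^{-\ell}<\frac18 .
\end{equation}

\pparagraph{The stream}
For $Q\subseteq P$, we arrange $B\cup Q$ into a stream $\sigma(Q)$ made of blocks $k,k-1,\ldots,1$, in that order. Each edge of $B$ goes to an independent, uniformly random block. Each edge of $Q\setminus B$ goes to the block numbered by its depth. Within each block, edges are sorted according to one uniformly random ordering $\tau$ of all possible edges.

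If the edges of $Q\setminus B$ also chose their blocks at random, the order would be uniform, by symmetry. So, given $B$ and $P$, the stream $\sigma(Q)$ is a uniform ordering of $B\cup Q$ conditioned on an event of probability at least $k^{-(2p+1)}$. Thus $\cA$ errs on it with probability at most $k^{2p+1}\eps_p=1/4$. With \eqref{eq:nopath}, this gives
\begin{equation}\label{eq:gap}
  \Pr\big[\cA\text{ accepts }\sigma(P_{[k]})\big]-\Pr\big[\cA\text{ accepts }\sigma(P_{[k-1]})\big]\ge\frac34-\Big(\frac14+\frac18\Big)=\frac38 .
\end{equation}

\pparagraph{The protocol}
Call an edge \emph{stray} if it belongs to $B$ and its block differs from its depth. Let $R$ consist of the stray edges and their blocks, the ordering $\tau$, and the coins of $\cA$. For each non-stray possible edge $e$, let $X_e$ indicate whether $e\in B$. Given $R$, these bits are independent of one another and of $P$, and for non-stray $e\in U_2\cup\cdots\cup U_{2p}$,
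\[
  \Pr[X_e=1\mid R]=\frac{\rho/k}{1-\rho+\rho/k}\ge\frac{\rho}{k}.
\]
Block $j$ of $\sigma(Q)$ consists of the stray edges placed there, together with the non-stray edges $e$ of depth $j$ for which $X_e=1$ or $e\in Q$.

Fix $R$ and $P$, and give block $j$ to player $j$. The players run $\cA$, each broadcasting its memory state at the end of their block. This is a deterministic protocol with $k-1$ rounds and $C=kpS$ bits, and its transcript determines the output. Let $\Pi(Q)$ be the distribution of the transcript on $\sigma(Q)$, over the randomness of $X$. The blocks of $\sigma(P_J)$ are independent, and the distribution of block $j$ depends on $J$ only through whether $j\in J$. So the Skipping Lemma applies with $\Pi_J=\Pi(P_J)$. Averaging over $R$ and $P$ and using \eqref{eq:gap},
\begin{equation}\label{eq:hybrid}
  \frac38\le\EE\,\Delta\big(\Pi(P_{[k-1]}),\Pi(P_{[k]})\big)
  \le\sum_{j=1}^{p}\EE\,\Delta\big(\Pi(P_{[j-1]}),\Pi(P_{[j-1]\cup\{j+1\}})\big).
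\end{equation}

\pparagraph{Planting one edge}
Let $Q$ consist of the edges of $P$ in some fixed positions, and let $e_i$, with $2\le i\le2p$, share no vertex with them. We claim that
\begin{equation}\label{eq:one}
  \EE\,\Delta\big(\Pi(Q),\Pi(Q\cup\{e_i\})\big)\le\eta,\qquad\text{where }\eta=\sqrt{\frac{kC}{\rho m^2}} .
\end{equation}
To see this, fix $R$ and $Q$. The transcript on $\sigma(Q)$ is then a function $f(X)$, while $e_i$ is still uniform over the $m^2$ edges of $U_i$. If $e_i$ is stray, adding it to $Q$ changes nothing. Otherwise, it changes the transcript to $f(X^{e_i\gets1})$. By Lemma~\ref{lem:one}, the squared distances for all choices of $e_i$ sum to at most $kC/\rho$. Dividing by $m^2$ and applying Jensen's inequality proves \eqref{eq:one}.

The $j$th term of \eqref{eq:hybrid} adds at most two edges to $P_{[j-1]}$. They have depth $j+1\ge2$, and they share no vertex with $P_{[j-1]}$ or with each other. By \eqref{eq:one} and the triangle inequality, the term is at most $2\eta$. Therefore $3/8\le2p\eta$, which rearranges to
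\[
  S\ge\frac{9\,\rho m^2}{256\,p^3k^2}
  =\Omega\Big(\frac{m^{1+1/(2p-1)}}{p^5}\Big)
  =\Omega\Big(\frac{n^{1+1/(2p-1)}}{p^6}\Big).
\]
The last step uses $m\ge n/(6p)$ and $(6p)^{1/(2p-1)}\le6$.
\end{proof}

\subsection{Vertex Ordering Problems and Undirected Graphs}

The remaining bounds use the reductions of~\cite{GO,CGMV}. We include them to confirm that they respect the random order. Assume $n\ge4p+2$.

\begin{corollary}\label{cor:decision}
The bound of Theorem~\ref{thm:main} holds, with the same error, for \stconn, \acyc, and \fassiz. For undirected graphs, it holds for deciding whether $v_s$ and $v_t$ are within distance $2p+2$ and, when $n$ is even, whether a perfect matching exists.
\end{corollary}
\begin{proof}
The proof above needs only that a correct output reveals whether $B\cup Q$ has a $v_s$-to-$v_t$ path. It is unaffected if a fixed set $F$ of extra edges joins every instance: give these edges uniformly random blocks, include them in $\tau$, and record their blocks in $R$.

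For \stconn, change nothing. For \acyc and \fassiz, take $F=\{(v_t,v_s)\}$, which creates a cycle iff the path exists. For distance, drop the edge directions. Every $v_s$--$v_t$ path then has odd length, so one of length at most $2p+2$ has length $2p+1$ and always moves forward.

For matching, use $m=\lfloor(n-2)/(4p)\rfloor$. Split each inner vertex $v$ into $v^-$ and $v^+$, joined by an edge of $F$, and pair off the leftover vertices by further edges of $F$. Replace each edge $(u,v)$ by $\{u^+,v^-\}$, where $v_s^+=v_s$ and $v_t^-=v_t$. The matching $F$ misses only $v_s$ and $v_t$, and its augmenting paths correspond exactly to directed $v_s$-to-$v_t$ paths.
\end{proof}

\begin{corollary}\label{cor:order}
Every $p$-pass algorithm for \topo or \fas on randomly ordered streams with error at most $\eps_{p+1}$ uses $\Omega(n^{1+1/(2p+1)}/p^6)-O(n\log n)$ bits of space.
\end{corollary}
\begin{proof}
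On a DAG, a correct output for either problem has no backward edge. On any other digraph, every ordering has one. So we can solve \acyc by storing the output and checking it in one more pass, answering ``cyclic'' also if the algorithm overruns its space or produces no ordering. Apply Corollary~\ref{cor:decision} with $p+1$ passes.
\end{proof}

\section{Set Chasing Intersection under Random Allocation}\label{sec:sci}

This section is not needed for the streaming bounds. An instance of $\sci_{m,k,t}$ has layers $-k,\ldots,k$ of $m$ vertices each, with $v_s$ in layer $-k$ and $v_t$ in layer $k$. Every vertex outside layer $0$ has $t$ pointers into the adjacent layer nearer to $0$. The answer is $1$ iff some vertex of layer $0$ is reachable from both $v_s$ and $v_t$. Each pointer is given to one of $2k$ players, independently and uniformly. The players speak in a fixed order for $k-1$ rounds, and the last message includes the output. The error bound must hold on each instance, over the allocation and the coins.

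\begin{theorem}\label{thm:sci}
If $k\ge2$ and $t^{2k-1}\le m/8$, then every protocol for $\sci_{m,k,t}$ with error at most $\eps_{k-1}$ communicates $\Omega(mt/k^4)$ bits.
\end{theorem}

When $t\ge m^{1/(2k)}/\log^{3/2}m$, this implies the bound $\Omega(m^{1+1/(2k)}/(k^{16}\log^{3/2}m))$ of~\cite[Theorem~2.5]{CGMV}. A lower bound on $t$ is implicit in that statement, since $O(kmt\log(kmt))$ bits suffice to broadcast the whole input.

\begin{proof}
Let the protocol use $C$ bits, and put $p=k-1$. Merge consecutive pairs of speakers to get $k$ players, numbered $k,\ldots,1$ in speaking order. Let all pointers out of layer $1$ follow the identity map, and identify layers $0$ and $1$. Call the resulting layers $V_0,\ldots,V_{2p+1}$; the merged layer is $V_k$. Let $X$ assign independent uniform targets to all other pointers.

Choose $P$ and define depths as before. At each $v_h$ with $h\ne k$, \emph{mark} a uniformly random pointer. To \emph{plant} $e_i$, take its endpoint farther from $V_k$ and redirect that vertex's marked pointer to the other endpoint. Planting $P_{[k]}$ makes the answer $1$. Planting $P_{[k-1]}$ leaves the targets independent and uniform: working inward from either end, each redirected pointer receives a fresh uniform target. In that case each of the $t^k\cdot t^{k-1}$ pairs of pointer sequences from $v_s$ and $v_t$ meets with probability $1/m$, so the answer is $1$ with probability at most $1/8$.

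From now on, condition on the event $\cE$ that, for every $i$, the pointer used to plant $e_i$ belongs to the player numbered by the depth of $e_i$. This event has probability $k^{-(2p+1)}$ regardless of $X$, $P$, and the marks, so the error is now at most $1/4$. Let $R$ consist of the allocation and the coins. Given $R$, $P$, and the marks, the players' inputs are independent, and planting edges of depth $j$ affects only player $j$. Thus \eqref{eq:hybrid} holds as before, where $\Pi(Q)$ is the transcript distribution with $Q$ planted.

It remains to prove an analogue of \eqref{eq:one}. For an inner layer $V_h$ with $h\ne k$, let $M_h$ count the pointers out of $V_h$ held by the player that $\cE$ prescribes for the marked one. Put $M_k=mt$. The $M_h$ are independent, and $M_h-1\sim\mathrm{Bin}(mt-1,1/k)$ for $h\ne k$. For such $h$ we have $\EE[1/M_h]=\frac{k}{mt}\big(1-(1-1/k)^{mt}\big)$, so $\EE[1/M_h]\le k/(mt)$ for every inner layer. Given $R$, the marked pointers and $v_k$ are independent, the marked pointer out of $V_h$ is uniform over its $M_h$ candidates, and $v_k$ is uniform.

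Let $Q$ and $e_i$ be as in \eqref{eq:one}, and suppose that planting $e_i$ redirects a pointer from $V_a$ into $V_b$. Fix $R$, the edges of $Q$, and their marked pointers. Since $e_i$ shares no vertex with $Q$, each (pointer, target) pair is the one used for $e_i$ with probability at most $(1/M_a)(t/M_b)$. By Lemma~\ref{lem:one}, the squared distances for all such pairs sum to at most $mC$. Hence
\[
  \EE\Big[\Delta\big(\Pi(Q),\Pi(Q\cup\{e_i\})\big)^2\Big]\le\EE\Big[\frac{mtC}{M_aM_b}\Big]\le\frac{k^2C}{mt}.
\]
So \eqref{eq:one} holds with $\eta=k\sqrt{C/(mt)}$. As before, $3/8\le2p\eta$, which gives $C=\Omega(mt/k^4)$.
\end{proof}

\end{document}
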